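\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Zero sums of prescribed length in abelian $p$-groups \par}
\vspace{1em}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

For a finite abelian group $G$ and a multiple $n$ of its exponent, let $s_n(G)$ be the least $\ell$ such that any $\ell$ elements of $G$, with repetitions allowed, include $n$ whose sum is zero. Gao, Han, Peng and Sun conjectured that $s_n(G)=n+D(G)-1$ as soon as $n$ is at least the Davenport constant $D(G)$. We prove this for all elementary abelian groups. In particular $s_{kp}((\Z/p\Z)^r)=(k+r)p-r$ for every prime $p$ and all $k\geq r$, which is Kubertin's conjecture for prime moduli. For an arbitrary abelian $p$-group we prove the equality when $n\geq \frac{p+1}{p-1}D(G)$. \\

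Keywords: zero-sum sequence, subset sum, Erd\H{o}s--Ginzburg--Ziv constant, group ring.

Classification MSC2020: 11B30, 11B75, 20K01.

\section{Main theorem}

Throughout, $p$ is a prime, $G$ is a finite abelian $p$-group, and $S=(g_i)_{i\in X}$ is a sequence in $G$ of length $\ell=\#X$.

\begin{definition}
For $I\subseteq X$ put $\sigma(I)=\sum_{i\in I}g_i$. Let $N(m,g)$ count the $I\subseteq X$ with $\#I=m$ and $\sigma(I)=g$. For a positive multiple $n$ of $\exp(G)$, let $s_n(G)$ be the least $\ell$ such that $N(n,0)>0$ for every sequence of length $\ell$.
\end{definition}

\begin{definition}
If $G\cong\bigoplus_j\Z/q_j\Z$, put
\[
d(G)=\sum_j(q_j-1),\qquad \delta(G)=\sum_{i\geq1}d(p^iG),\qquad \Psi(G)=d(G)+\delta(G).
\]
\end{definition}

Olson \cite{Ol} proved that, in a group ring of $G$ over a field of characteristic $p$, any product of $d(G)+1$ elements of the augmentation ideal is zero. He deduced that $D(G)=d(G)+1$, where $D(G)$ is the least length that forces a nonempty zero-sum subsequence. Concatenating zero-sum free sequences shows that $d(H)+d(G/H)\leq d(G)$ for every subgroup $H$. Hence $d$, $\delta$ and $\Psi$ do not increase on passing to a subgroup or a quotient. Since $d(pG)\leq d(G)/p$, we also have $\delta(G)\leq d(G)/(p-1)$.

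\begin{theorem}\label{main}
Let $G\neq0$ and let $n$ be a multiple of $\exp(G)$ with $n\geq D(G)+2\delta(G)$. Then
\[
s_n(G)=n+D(G)-1.
\]
In particular this holds if $n\geq\frac{p+1}{p-1}D(G)$.
\end{theorem}

If $pG=0$ then $\delta(G)=0$, and the range of $n$ is the best possible. Indeed, for $n<D(G)$ a minimal zero-sum sequence of length $D(G)$ together with $n-1$ zeros has $N(n,0)=0$.

\begin{corollary}\label{cor}
For all primes $p$ and all $k,r\geq1$, the equality $s_{kp}((\Z/p\Z)^r)=(k+r)p-r$ holds if and only if $kp>r(p-1)$.
\end{corollary}

\begin{remark}
For $k=r=1$ the corollary is the Erd\H{o}s--Ginzburg--Ziv theorem for a prime. Kubertin \cite{Ku} conjectured that $s_{km}((\Z/m\Z)^r)=(k+r)m-r$ for $k\geq r$. Gao, Han, Peng and Sun \cite{GHPS} conjectured that $s_n(G)=n+D(G)-1$ for every finite abelian group and every multiple $n\geq D(G)$ of its exponent. The main cases known before are:
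\begin{itemize}
\item $n\geq\#G$ (Gao \cite{Gao}), and groups of rank at most two (see \cite{GHPS});
\item $p$-groups, when $n$ is divisible by a power of $p$ that is at least $D(G)$;
\item $(\Z/2\Z)^r$ (Sidorenko \cite{Si}, using \cite{EFIN});
\item $(\Z/p^e\Z)^3$ and $(\Z/p^e\Z)^4$, apart from small $p$ (Kubertin \cite{Ku});
\item $p$-groups of exponent $q$ with $n/q\geq p+\lceil D(G)/q\rceil$, when $p$ is large compared with $D(G)/q$ (He \cite{He}).
\end{itemize}
The recent paper \cite{ZZ} treats further groups of rank three and describes the problem as widely open from rank three on.

Theorem \ref{main} has no restriction on the prime or the rank, but it does not give the whole conjecture. When $pG\neq0$ it leaves out the range $D(G)\leq n<D(G)+2\delta(G)$, and it says nothing about groups whose order is not a prime power.
\end{remark}

As in Kosters' count of subset sums \cite{Ko}, the numbers $N(m,g)$ satisfy the group ring identity
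\[
\sum_{m,g}N(m,g)\,[g]\,\tau^m=\prod_{i\in X}(1+[g_i]\tau)
\]
and we will write character values as products of a similar form. We work in characteristic $p$, so our characters take values in truncated polynomial rings.

The plan is as follows. Suppose that $g$ is a sum of $m$ terms, but not of a somewhat larger number of terms. Then the indicator function of the solutions agrees, on the subsets of size $m$, with a polynomial of unexpectedly low degree. The characters show that its leading form is killed by a certain algebra. A cohomological estimate shows that such a form has large degree, unless many terms of $S$ lie in a coset of a small subgroup. In that case we use induction. We prove the estimate first.

\subsection*{Weights}

Let $K$ be an algebraic closure of $\F_p$, let $q=p^e$ and put $b=q/p$. We consider graded algebras
\begin{equation}\label{shape}
R=K[z_1,\dots,z_r]/(z_1^p,\dots,z_c^p),\qquad 0\leq c\leq r,\quad 1\leq\deg z_i\leq b,
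\end{equation}
and finite-dimensional graded $R$-modules $M$. Write $R_+=(z_1,\dots,z_r)$ and $H^j(R,M)=\mathrm{Ext}^j_R(K,M)$. So $H^0(R,M)$ consists of the elements killed by $R_+$. By the standard resolution of $K$, these groups are the cohomology of
\[
C(R,M)=M\otimes\Lambda(\lambda_1,\dots,\lambda_r)\otimes K[\theta_1,\dots,\theta_c],\qquad
\partial=\sum_{i\leq r}z_i\lambda_i+\sum_{i\leq c}z_i^{p-1}\theta_i\frac{\partial}{\partial\lambda_i}.
\]
We call the cohomological degree the \emph{index}. The elements $\lambda_i$ and $\theta_i$ have indices $1$ and $2$, and degrees $-\deg z_i$ and $-p\deg z_i$. A \emph{class} is a nonzero cohomology class that is homogeneous for both gradings.

\begin{definition}
An element of degree $a$ and index $j$ has \emph{weight} $a+jq/2$. We write $w(R,M)$, or $w_q(R,M)$, for the least weight of a class in $H^*(R,M)$.
\end{definition}

The differential raises the weight by $q/2$. The weight of $\lambda_i$ is $q/2-\deg z_i\geq0$. The weight of $\theta_i$ is $q-p\deg z_i$, which is zero if $\deg z_i=b$ and positive otherwise. We use three formal properties.
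\begin{enumerate}
\item[(W1)] $w(R,M)$ is at least the least degree occurring in $M$.
\item[(W2)] In the long exact sequence attached to a short exact sequence of modules, the connecting maps raise the weight by $q/2$ and the other maps preserve it.
\item[(W3)] Split the variables into two sets, so that $R=R'\otimes R''$. A class in $H^j(R,M)$ gives a class of the same degree in $H^{j-i}(R'',H^i(R',M))$ for some $i$. This follows from the spectral sequence of a double complex.
\end{enumerate}

For a finite set $X$ put $A_X=K[x_i:i\in X]/(x_i^2)$, with $\deg x_i=1$. For $u\in K^X$ define $u^{(j)}\in A_X$ by
\[
\sum_{j\geq0}u^{(j)}\tau^j=\prod_{i\in X}(1+u_ix_i\tau).
\]
Then $(u+v)^{(j)}=\sum_iu^{(i)}v^{(j-i)}$ and $u^{(i)}u^{(j)}=\binom{i+j}{i}u^{(i+j)}$. So a linear map $V\to K^X$ makes $A_X$ a module over the divided power algebra of $V$.

\begin{definition}
A \emph{flag on $X$} is a chain $U=(U_1\supseteq\dots\supseteq U_e)$ of finite-dimensional $K$-vector spaces together with a linear map $U_1\to K^X$. Let $E(U)$ be the subalgebra of the divided power algebra of $U_1$ generated by the $u^{(j)}$ with $u\in U_l$ and $j<p^l$. For $F\subseteq X$ let $U_l|_F$ be the image of $U_l$ in $K^F$, and put
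\[
d_U(F)=\sum_{l=1}^e(p^l-p^{l-1})\dim U_l|_F,\qquad
\beta(U)=\min_{F\subseteq X}\Big(d_U(F)+\frac{\#(X\setminus F)}{2}\Big).
\]
\end{definition}

Choose a basis of $U_1$ adapted to the chain. Then $E(U)$ has the shape \eqref{shape} with $c=r$. Its variables are the $v^{(p^{l-1})}$, where $1\leq l\leq e$ and $v$ is a basis vector lying in $U_l$. For $e=0$ we put $E(U)=K$. If every $U_l$ is the line spanned by $u$, we write $R_q(u)$ for $E(U)$. This algebra has the basis $u^{(0)},\dots,u^{(q-1)}$.

\begin{lemma}\label{line}
Let $e\geq1$ and $s=\#Y$, let $u\in K^Y$ have no zero coordinate, and put $R=R_q(u)$.
\begin{enumerate}
\item[(i)] Multiplication by $u^{(q-1)}$ gives a map $A_Y/R_+A_Y\to H^0(R,A_Y)$ whose kernel lies in degrees $\geq(s-q+2)/2$ and whose cokernel lies in degrees $\geq s/2$.
\item[(ii)] Every class of positive index in $H^*(R,A_Y)$ has weight $\geq s/2$.
\end{enumerate}
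\end{lemma}
\begin{proof}
After rescaling the $x_i$ we have $u=(1,\dots,1)$. Then $A_Y$ is the $s$-th tensor power of the natural module of $\mathrm{SL}_2$. Its part of degree $a$ is the $\mathrm{SL}_2$-weight space for $2a-s$, and the $u^{(j)}$ are the divided powers of the raising operator. We use the following facts from \cite[II.E.6--E.8]{Jan}. This tensor power is a direct sum of indecomposable tilting modules $T(\nu)$. The $\mathrm{SL}_2$-weights of $T(\nu)$ lie in $[-\nu,\nu]$. For $\nu\geq q-1$ the module $T(\nu)$ is projective for the $e$-th Frobenius kernel, and hence free over $R$.

So $A_Y=P\oplus M$, where $P$ is free over $R$ and the degrees of $M$ lie between $(s-q+2)/2$ and $(s+q-2)/2$. In particular $u^{(j)}M=0$ for $j\geq q-1$. A homogeneous element of $H^0(R,M)$ is therefore a highest weight vector, so it has degree $\geq s/2$. The map in (i) is bijective on the summand $P$, and (i) follows.

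We prove (ii) by induction on $e$. Only $M$ contributes in positive index. Write $R=R'\otimes K[z]/(z^p)$ with $R'=R_b(u)$ and $z=u^{(b)}$, and apply (W3). The classes arising from $H^i(R',M)$ with $i\geq1$ have weight $\geq s/2$, by induction and (W1). The others are represented by $y\theta^k$ or $y\lambda\theta^k$ with $y\in H^0(R',M)$.

In the first case $zy=0$, so the weight is $\deg y\geq s/2$. In the second case the weight is $\deg y+q/2-b$, which suffices if $\deg y\geq s/2$. If $\deg y<s/2$, then $y\in u^{(b-1)}M$. This is trivial for $b=1$ and follows from (i) for $R'$ otherwise. Hence $\deg y\geq(s-q+2)/2+b-1$, and again the weight is at least $s/2$.
\end{proof}

\begin{lemma}\label{bound}
For every flag $U$ on $X$ we have $w(E(U),A_X)\geq\beta(U)$.
\end{lemma}
\begin{proof}
We use induction on $e$ and, for fixed $e$, on $\dim U_1$. For $e=0$ both sides are $0$. Let $e\geq1$, and write $E=E(U)$, $A=A_X$ and $w=w(E,A)$.

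\emph{Intermediate rings.} Put $U^-=(U_1\supseteq\dots\supseteq U_{e-1})$ and $E^-=E(U^-)$. Let $v_1,\dots,v_k$ be a basis of $U_e$ and put $Q=E^-[z_1,\dots,z_k]$. Then $E=Q/(z_1^p,\dots,z_k^p)$, where $z_i$ maps to $v_i^{(b)}$.

For $u=\sum c_iv_i$, the difference $u^{(b)}-\sum c_i^bv_i^{(b)}$ lies in $E^-_+$, so its $p$-th power is zero. Adding it to $\sum c_i^bz_i$ gives a lift $z_u\in Q$ of $u^{(b)}$ with $z_u^p=\sum c_i^qz_i^p$. For a subspace $W\subseteq U_e$ put
\[
E_W=Q/(z_u^p:u\in W).
\]
If we use an adapted basis containing a basis of $W$, and the corresponding $z_u$ as variables, then $E_W$ has the shape \eqref{shape}.

Let $\theta_1,\dots,\theta_k$ belong to $z_1,\dots,z_k$; they have weight zero. We regard them as coordinates on $U_e$ by $\theta_i(u)=c_i^q$. This bijection $U_e\to K^k$ takes subspaces to subspaces. The complex $C(E,A)$ is free over $K[\theta_1,\dots,\theta_k]$, and of finite rank in each weight. Let $C_W$ be its restriction to $W$. By Tate's resolution of the residue field of a complete intersection \cite[Theorem 4]{Ta}, the complex $C_W$ computes $H^*(E_W,A)$.

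If the hyperplane $W'\subset W$ is cut out by the linear form $\theta$, we have an exact sequence $0\to C_W\xrightarrow{\ \theta\ }C_W\to C_{W'}\to0$. It gives
\begin{equation}\label{drop}
w(E_{W'},A)\geq w(E_W,A)-q/2.
\end{equation}
It also shows the following. If $\theta$ kills a class of index $j$ and weight $\omega$ for $E_W$, then there is a class of index $j+1$ and weight $\omega-q/2$ for $E_{W'}$.

Call a subspace $W$ of codimension $c$ in $U_e$ \emph{admissible} if $H^*(E_W,A)$ contains a class of weight $w-cq/2$ and index $\geq c$. The space $U_e$ is admissible. Fix a minimal admissible $W$, let $c$ be its codimension, and put $\omega=w-cq/2$.

\emph{The case $W=0$.} Here $c=k$ and $E_W=Q$, and there is a class of weight $\omega$ and index $j\geq k$. By (W3) there are $i\leq k$ and a class in $H^{j-i}(E^-,A)$ of weight $\omega-i(q/2-b)$. Computing weights with $b$ in place of $q$ lowers this by
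\[
(j-i)(q-b)/2\geq(k-i)(q/2-b).
\]
Hence $w_b(E^-,A)\leq w-k(q-b)$. By induction $w\geq\beta(U^-)+k(q-b)\geq\beta(U)$.

\emph{The case $W\neq0$.} Let $L$ be the part of $H^*(E_W,A)$ of weight $\omega$ and index $\geq c$. It is a nonzero finitely generated graded module over the coordinate ring of $W$. By the minimality of $W$, every nonzero linear form acts injectively on $L$.

Let $Y$ be the set of $i\in X$ at which some element of $W$ has a nonzero coordinate, and put $Z=X\setminus Y$. For $i\in Y$ the function $u\mapsto u_i^q$ is a nonzero linear form in our coordinates on $W$. Since $L$ stays nonzero after inverting finitely many nonzero linear forms, its support contains a point $u\neq0$ of $W$ with $u_i\neq0$ for all $i\in Y$.

The localization of $C_W$ at $u$ is not exact in weight $\omega$. By Nakayama's lemma, neither is its fibre at $u$. This fibre is $C_{Ku}/(\theta-1)$ for a coordinate $\theta$ on the line $Ku$. Now $\theta-1$ is injective on $H^*(E_{Ku},A)$, because this module is graded by the index. So $\theta-1$ is not surjective in weight $\omega$, and $\theta$ is not nilpotent there. Thus $H^*(E_{Ku},A)$ has classes of weight $\omega$ and arbitrarily large index.

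Extend $u$ to a basis of $W$, and that to an adapted basis of $U_1$. Correspondingly,
\[
E_{Ku}=R_1\otimes R_2\otimes R_3.
\]
Here $R_1=R_q(u)$, the factor $R_2$ comes from the other basis vectors of $W$, and $R_3$ comes from the remaining basis vectors. In $R_2\otimes R_3$ the variables of degree $b$ satisfy no relation. So for this algebra all the $\theta$'s have positive weight, and classes of bounded weight have bounded index.

The algebras $R_1$ and $R_2$ act only on the first factor of $A=A_Y\otimes A_Z$. Hence $H^i(R_1,A)=H^i(R_1,A_Y)\otimes A_Z$. Filter this $R_2\otimes R_3$-module by the degree in the first factor. The quotients are sums of shifted copies of $A_Z$, on which $R_2$ acts trivially. By (W3) and (W2), a class of weight $\omega$ and index $j$ for $E_{Ku}$ gives classes in
\[
H^i(R_1,A_Y)\qquad\text{and}\qquad H^{j-i}(R_2\otimes R_3,A_Z)
\]
whose weights are nonnegative and add up to $\omega$. For large $j$ we must have $i\geq1$, so the first weight is at least $\#Y/2$ by Lemma \ref{line}(ii). Since $H^*(R_2\otimes R_3,A_Z)=H^*(R_2,K)\otimes H^*(R_3,A_Z)$, the second weight is at least $w(R_3,A_Z)$.

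Finally, $U'=(U_1/W\supseteq\dots\supseteq U_e/W)$ is a flag on $Z$, and $R_3$ is the ring $Q$ belonging to $U'$. Applying \eqref{drop} $c$ times to this flag gives $w(R_3,A_Z)\geq w(E(U'),A_Z)-cq/2$. By induction,
\[
w=\omega+cq/2\geq\#Y/2+\beta(U')\geq\beta(U).
\]
The last step holds because $d_{U'}(F)=d_U(F)$ for $F\subseteq Z$.
\end{proof}

\subsection*{Subsets of a fixed size}

From now on $e\geq1$, $A=A_X$ and $\ell=\#X$. Let $\one=(1,\dots,1)\in K^X$, let $J\subseteq A$ be the ideal generated by the $\one^{(j)}$ with $j\geq1$, and put $\bar A=A/J$.

Give $A$ the bilinear form $\langle\ ,\ \rangle$ for which the monomials are orthonormal. A \emph{polytabloid} of degree $t$ is a product $\pi=\prod_{k=1}^t(x_{i_k}-x_{j_k})$ with $2t$ distinct indices. For $t\leq\ell/2$, the kernel intersection theorem and the standard basis theorem for Specht modules \cite[17.18 and 8.4]{Jam} give, over any field,
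\begin{equation}\label{specht}
J_t=\{h\in A_t:\langle h,\pi\rangle=0\text{ for all polytabloids }\pi\text{ of degree }t\},
\end{equation}
and $\dim\bar A_t=\binom{\ell}{t}-\binom{\ell}{t-1}$.

For a flag $U$ on $X$, let $\tilde U$ be the flag with $\tilde U_l=U_l\oplus K\one$ for all $l$.

\begin{lemma}\label{slice}
If $w(E(U),\bar A)\leq t$ and $t+q\leq\ell/2$, then $w(E(\tilde U),A)\leq t+q-1$.
\end{lemma}
\begin{proof}
Put $E=E(U)$, $R=R_q(\one)$, $A'=A/R_+A$ and $\omega=w(E,\bar A)$. We write $M[a]$ for $M$ with its degrees raised by $a$.

Filter $A'$ by the ideals $I_k=\sum_{i\geq k}\one^{(iq)}A'$. Then $A'/I_1=\bar A$, and multiplication by $\one^{(kq)}$ gives a surjection $\bar A[kq]\to I_k/I_{k+1}$. For $j\leq\ell/2$ we have
\[
\binom{\ell}{j}\leq\sum_{0\leq i<q}\dim A'_{j-i}\leq\sum_{0\leq i<q}\ \sum_{k\geq0}\dim\bar A_{j-i-kq}=\binom{\ell}{j}.
\]
So the kernels of these surjections lie in degrees $>\ell/2\geq\omega+q$. By (W1) and (W2) we get $w(E,I_k/I_{k+1})>\omega+q/2$ for $k\geq1$, and hence $w(E,I_1)>\omega+q/2$. Therefore a class of weight $\omega$ in $H^*(E,\bar A)$ lifts to $H^*(E,A')$.

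Put $\omega'=\omega+q-1<\ell/2$ and $P=\one^{(q-1)}A$. By Lemma \ref{line}(i), the kernel of $A'[q-1]\to P$ lies in degrees $\geq\ell/2$. So $H^*(E,P)$ has a class of weight $\omega'$.

Now $P$ is a subcomplex of $C(R,A)$, placed in index $0$. By Lemma \ref{line}, all classes of the quotient complex have weight $\geq\ell/2$. Since $E(\tilde U)=E\otimes R$, the spectral sequence behind (W3) and property (W1) show that the same holds for $C(E(\tilde U),A)/C(E,P)$. Thus our class has nonzero image in $H^*(E(\tilde U),A)$.
\end{proof}

\subsection*{Characters}

We return to the sequence $S$. Assume that $qG=0$; here $G=0$ is allowed. Put $d=d(G)$, $\tilde G=G\oplus\Z/q\Z$ and $\tilde g_i=(g_i,1)$, so that $d(\tilde G)=d+q-1$.

Fix coordinates $y_j:G\to\Z/q_j\Z$ with $q_j\geq p$ that identify $G$ with $\bigoplus_j\Z/q_j\Z$. Let $U_l$ have as a basis the symbols $v_j$ with $q_j\geq p^l$, and map $v_j$ to $(y_j(g_i)\bmod p)_{i\in X}$. This defines a flag $U$ on $X$, and $\tilde U$ is the flag obtained in the same way from $\tilde G$ and the $\tilde g_i$. We put $\beta(S)=\beta(\tilde U)$. Taking $F=\emptyset$ shows that $\beta(S)\leq\ell/2$.

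A $K$-valued function on the subsets of $X$ is a unique multilinear polynomial in the indicator variables $x_i$. We view its homogeneous parts as elements of $A$. If $f$ and $f'$ have degrees at most $t$ and $t'$, then the part of degree $t+t'$ of the function $ff'$ is the product in $A$ of their parts of degrees $t$ and $t'$.

For the indicator function of $\{I:\sigma(I)=g\}$, the coefficient of $\prod_{i\in I}x_i$ is the coefficient of $[g]$ in $\prod_{i\in I}([g_i]-1)$. By Olson's theorem this function has degree at most $d$.

Consider the character $\chi_j(g)=(1+\tau)^{y_j(g)}$, with values in $K[\tau]/(\tau^{q_j})$. As a function of $I$,
\[
\chi_j(\sigma(I))=\prod_{i\in X}\big(1+(\chi_j(g_i)-1)x_i\big).
\]
Let $\phi_{j,k}$ be the coefficient of $\tau^k$, for $0<k<q_j$. Since $\chi_j(g_i)-1\equiv y_j(g_i)\tau\pmod{\tau^2}$, we find:
\begin{equation}\label{char}
\parbox{0.85\textwidth}{$\phi_{j,k}$ is constant on each fibre of $\sigma$, it has degree at most $k$, and its part of degree $k$ is $v_j^{(k)}$.}
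\end{equation}
The same statements hold for $\tilde G$ and $\tilde U$.

We need one more formula. Let $f$ have degree at most $t$, and let $h$ be its part of degree $t$. Let $\pi=\prod_k(x_{i_k}-x_{j_k})$ be a polytabloid of degree $t$, and let $I_0$ avoid its indices. Checking on monomials gives
\begin{equation}\label{diff}
\langle h,\pi\rangle=\sum_{a_k\in\{i_k,j_k\}}(-1)^{\#\{k:\,a_k=j_k\}}f(I_0\cup\{a_1,\dots,a_t\}).
\end{equation}

\begin{lemma}\label{gap}
Let $n_0\leq n_1$ be integers with $n_0\equiv n_1\pmod q$, $n_1\geq d+b$ and $n_0\leq\ell-d$. Suppose that $\beta(S)\geq d-(n_1-n_0)$. If $N(m,g)>0$ for some $m\equiv n_1\pmod q$, then $N(m,g)>0$ for some such $m$ with $n_0\leq m\leq n_1$.
\end{lemma}
\begin{proof}
Call $I$ a solution if $\sigma(I)=g$ and $\#I\equiv n_1\pmod q$. From a solution of size at least $d+q$ we can remove a nonempty subset whose sum in $\tilde G$ is zero. So there is a solution of size less than $d+q$, hence of size at most $n_1$. Let $m$ be the largest size $\leq n_1$ of a solution. Suppose that $m\leq n_0-q$. Then $\ell-m\geq d+q$.

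Let $f$ be a polynomial of least degree $t$ that agrees, on the subsets of size $m$, with the indicator function of the solutions. Let $h\neq0$ be its part of degree $t$. We have $t\leq d$. We also have $t\leq\min(m,\ell-m)$, because on these subsets the indicator of a single $I$ equals both $\prod_{i\in I}x_i$ and $\prod_{i\notin I}(1-x_i)$.

The function $\one^{(j)}-\binom mj$ vanishes on the subsets of size $m$. If $h$ were in $J$, we could subtract multiples of these functions and lower the degree of $f$. So $h\notin J$. By \eqref{specht} there is a polytabloid $\pi=\prod_k(x_{i_k}-x_{j_k})$ with $\langle h,\pi\rangle\neq0$.

Choose disjoint sets $I_0$ and $I_1$ of sizes $m-t$ and $d+q-t$ that avoid the indices of $\pi$. This is possible since $m+d+q\leq\ell$. By Olson's theorem,
\[
\prod_{k=1}^t\big([\tilde g_{i_k}]-[\tilde g_{j_k}]\big)\prod_{i\in I_0}[\tilde g_i]\prod_{i\in I_1}\big(1-[\tilde g_i]\big)=0\qquad\text{in }K[\tilde G].
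\]
Consider the coefficient of $[(g,m)]$. By \eqref{diff}, the terms that use no index of $I_1$ contribute $\langle h,\pi\rangle\neq0$. So another term contributes too, and there is a solution whose size is greater than $m$ and at most $m+d+q-t$. By the choice of $m$ this size is at least $n_1+q$. Hence
\begin{equation}\label{low}
t\leq d+m-n_1.
\end{equation}
In particular $t+b\leq m$. We also have $t+b\leq d+q\leq\ell-m$.

Let $v_j^{(k)}$ be one of the variables of $E(U)$, so that $k\leq b$ and $k<q_j$. By \eqref{char} there is a constant $c$ such that $(\phi_{j,k}-c)f$ vanishes on the subsets of size $m$. This function has degree at most $t+k\leq\min(m,\ell-m)$, and its part of degree $t+k$ is $v_j^{(k)}h$. Apply \eqref{diff} to it with $\#I_0=m-t-k$. By \eqref{specht} we obtain $v_j^{(k)}h\in J$.

So $h$ defines a class in $H^0(E(U),\bar A)$, and $w(E(U),\bar A)\leq t$. By \eqref{low},
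\[
t+q\leq d-(n_1-n_0)\leq\beta(S)\leq\ell/2.
\]
Lemma \ref{slice} now gives $w(E(\tilde U),A)\leq t+q-1<\beta(S)$. This contradicts Lemma \ref{bound}.
\end{proof}

\begin{lemma}\label{span}
If $\beta(S)\geq d+q-1$, then $N(m,g)>0$ for all $g\in G$ and all $m$ with $d\leq m\leq\ell-d$.
\end{lemma}
\begin{proof}
Let $f$ be the indicator function of the subsets whose sum in $\tilde G$ is zero. It is nonzero, because the empty set is such a subset. By \eqref{char} for $\tilde G$, its leading form lies in $H^0(E(\tilde U),A)$. So $\deg f\geq d(\tilde G)$ by Lemma \ref{bound}.

Hence $\prod_{i\in I}([\tilde g_i]-1)\neq0$ for some $I$ with $\#I\geq d(\tilde G)$. By Olson's theorem this product is invariant under $\tilde G$, so all of its coefficients are nonzero. Thus every element of $\tilde G$ is a subset sum.

If $m\geq d+b$, apply Lemma \ref{gap} with $n_0=n_1=m$. Otherwise $\ell-m\geq d+b$, because $\ell\geq2d+2q-2$. In that case apply Lemma \ref{gap} to $\ell-m$ and $\sigma(X)-g$, and take the complement.
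\end{proof}

\subsection*{The induction}

For nonempty $F\subseteq X$, let $H_F$ be the subgroup generated by the differences $g_i-g_j$ with $i,j\in F$.

\begin{lemma}\label{rank}
For nonempty $F\subseteq X$ we have $d_{\tilde U}(F)\geq q-1+\Psi(H_F)-\delta(G)$.
\end{lemma}
\begin{proof}
Put $H=H_F+pG$ and $\rho_l=\dim_{\F_p}p^{l-1}H/p^lG$. The coordinates $y_j$ with $q_j\geq p^l$ identify $p^{l-1}G/p^lG$ with a power of $\F_p$. This shows that $\dim\tilde U_l|_F=1+\rho_l$ for $1\leq l\leq e$. Note that $\rho_{e+1}=0$.

For any abelian $p$-group $B$ we have $\Psi(B)=\sum_{l\geq1}(p^l-1)r_l(B)$, where $r_l(B)=\dim p^{l-1}B/p^lB$. Comparing orders gives $r_l(H)=r_l(pG)+\rho_l-\rho_{l+1}$. Therefore
\[
\Psi(H_F)\leq\Psi(H)=\Psi(pG)+\sum_l(p^l-p^{l-1})\rho_l=\delta(G)+d_{\tilde U}(F)-(q-1).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop}
Let $q\geq p$ be a power of $p$ with $qG=0$. Let $n_0\leq n_1$ be integers with $n_0\equiv n_1\pmod q$ and
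\begin{equation}\label{hyp}
n_1\geq d(G)+q/p,\qquad n_0\leq\ell-d(G),\qquad \ell+n_1-n_0\geq2\Psi(G).
\end{equation}
If $N(m,g)>0$ for some $m\equiv n_1\pmod q$, then $N(m,g)>0$ for some such $m$ with $n_0\leq m\leq n_1$.
\end{proposition}
\begin{proof}
We fix $q$ and use induction on $\ell$, for all groups killed by $q$. Define $\varepsilon(\emptyset)=0$, and for nonempty $F\subseteq X$ define
\[
\varepsilon(F)=\#F/2-\Psi(H_F)-(q-1).
\]

Suppose first that $\varepsilon(F)\leq0$ for all $F$. Lemma \ref{rank} then gives $d_{\tilde U}(F)\geq\#F/2-\delta(G)$ for all $F$. Hence
\[
\beta(S)\geq\ell/2-\delta(G)\geq d(G)-(n_1-n_0)/2,
\]
and Lemma \ref{gap} applies.

Otherwise choose $F$ with $\varepsilon(F)$ maximal, so that $\varepsilon(F)>0$. Put $H=H_F$, and let $a$ be one of the terms $g_i$ with $i\in F$.

\emph{The case $H=0$.} Then $F$ consists of at least $2q-1$ copies of $a$. Delete $q$ of them. In any subset we may reduce the number of copies of $a$ modulo $q$, so the shorter sequence still represents $g$ with a number of terms congruent to $n_1$. It satisfies \eqref{hyp} with $n_0-q$ in place of $n_0$. By induction it represents $g$ with $m\equiv n_1$ terms, where $n_0-q\leq m\leq n_1$. If $m=n_0-q$, add the deleted terms.

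\emph{The case $H\neq0$.} Consider the sequence $S_F=(g_i-a)_{i\in F}$ in $H$. For nonempty $F'\subseteq F$, the maximality of $\varepsilon(F)$ gives
\[
\#(F\setminus F')/2\geq\Psi(H)-\Psi(H_{F'}).
\]
Also $\#F/2>\Psi(H)+q-1$. With Lemma \ref{rank} for the group $H$, these inequalities give $\beta(S_F)\geq d(H)+q-1$. By Lemma \ref{span},
\begin{equation}\label{coset}
\{\sigma(I):I\subseteq F,\ \#I=j\}=ja+H\qquad\text{for }d(H)\leq j\leq\#F-d(H).
\end{equation}

Let $S'$ be the sequence in $G/H$ formed by the images of the terms outside $F$ and by $\#F-2d(H)$ copies of $a+H$. Its length is $\ell'=\ell-2d(H)<\ell$. Put
\[
g'=g-d(H)a+H,\qquad n_0'=n_0-d(H),\qquad n_1'=n_1-d(H).
\]
These data satisfy \eqref{hyp}, because $d(G/H)\leq d(G)-d(H)$ and $\delta(G/H)\leq\delta(G)$.

Take a representation of $g$ whose size is congruent to $n_1$, and say that it uses $j$ terms of $F$. Replace these by $j'$ copies of $a+H$, where $0\leq j'<q$ and $j'\equiv j-d(H)\pmod q$. There are enough copies, since $\#F-2d(H)\geq q-1$. This represents $g'$ in $S'$ with a number of terms congruent to $n_1'$.

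By induction there is such a representation of $g'$ whose size lies between $n_0'$ and $n_1'$. Say that it uses $j''$ of the added copies of $a+H$. By \eqref{coset} we can replace them by $j''+d(H)$ terms of $F$ in such a way that the total sum is exactly $g$. The resulting size lies between $n_0$ and $n_1$ and is congruent to $n_1$.
\end{proof}

We can now prove Theorem \ref{main}. A zero-sum free sequence of length $d(G)$ together with $n-1$ zeros shows that $s_n(G)\geq n+d(G)$.

For the upper bound let $\ell=n+d(G)$, $q=\exp(G)$ and $n_0=n_1=n$. Since $n\geq d(G)+1+2\delta(G)$ and $\delta(G)\geq q/p-1$, the conditions \eqref{hyp} hold. The empty set gives $N(0,0)>0$, and $n\equiv0\pmod q$. So $N(n,0)>0$ by Proposition \ref{prop}. Theorem \ref{main} and Corollary \ref{cor} are proved.

\section{Related problem}

One can also ask which elements other than zero are sums of exactly $n$ terms of $S$. Put $\Sigma_n(S)=\{g\in G:N(n,g)>0\}$. When $n$ is not close to $0$ or to $\ell$, this set depends only on $n$ modulo the exponent.

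\begin{theorem}
Let $G\neq0$ have exponent $q$, let $\ell\geq2\Psi(G)$, and suppose that $d(G)+q/p\leq n\leq\ell-d(G)$. Then
\[
\Sigma_n(S)=\bigcup_{m\equiv n\ (\mathrm{mod}\ q)}\Sigma_m(S).
\]
If $G$ is elementary abelian and $\ell>2d(G)$, this holds for all $n$ with $d(G)\leq n\leq\ell-d(G)$.
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{prop} with $n_0=n_1=n$. For elementary $G$ we have $q/p=1$ and $\Psi(G)=d(G)$, so only $n=d(G)$ remains. This case follows from the case $n=\ell-d(G)$, because $\Sigma_m(S)=\sigma(X)-\Sigma_{\ell-m}(S)$.
\end{proof}

\section{Acknowledgements}

Several ideas used here come from other work. The generating product of the subset sums appears in \cite{Ko}, and the vanishing of long products is due to Olson \cite{Ol}. For $p=2$, pairing terms in order to control the size of a subset goes back to Enomoto, Frankl, Ito and Nomura \cite{EFIN}. For $q=3$, Yu \cite[Theorem 7]{Yu} proved bounds of the type of Lemma \ref{bound} for $H^0$ by a direct induction, and his result suggested that lemma. The intermediate rings in its proof come from the theory of support varieties of Avramov and Buchweitz \cite{AB}. Dividing out a subgroup that is covered by part of the sequence is a standard step; see for instance \cite{NPT}.

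\end{document}
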